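\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}[1]{{\mathbb{E}}\left[{#1}\right]}
\newcommand{\Prob}[1]{{\mathbb{P}}\left({#1}\right)}
\newcommand{\vc}[1]{{\mathbf{#1}}}
\newcommand{\done}{\hspace*{\fill}$\blacksquare$}
\allowdisplaybreaks

\begin{document}

\title{Secrecy Capacity with Causal State Information\\ Has No Finite-Letter Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the discrete memoryless wiretap channel with an iid state
that the transmitter observes causally. A single-letter capacity formula
is known if either the state or the secrecy constraint is removed, and
the case with both has remained open. We show that no such formula
exists. Specifically, we construct a family of channels on fixed
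alphabets, indexed by a parameter $\mu$ and a small scale parameter. We
first give a scheme that stores past states in a queue and turns batches
of them into symbols that the eavesdropper already knows. When $1/\mu$ is
a power of two, it attains the capacity without secrecy. Then, we prove
that secrecy costs a positive rate, at all small scales, whenever $1/\mu$
is not an integer. No expression involving finitely many channel uses and
auxiliary variables of bounded cardinality can behave in this way. The
result holds under weak and strong secrecy. It also holds for delayed
state information, and hence for the wiretap channel with generalized
feedback.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Two classical capacity formulas describe a transmitter that faces a
time-varying channel or an eavesdropper. Shannon~\cite{Shannon} found the
capacity of a channel whose state is revealed causally to the
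transmitter. Wyner~\cite{Wyner} and Csisz\'ar and K\"orner~\cite{CK} found
the secrecy capacity of the wiretap channel. Wireless links present both
features at once, and the combination has been studied extensively. For
fading channels, the state allows {\em opportunistic} transmission of
secrets~\cite{GLE}. For general discrete channels, lower bounds were
derived with noncausal state information in~\cite{CV,GCP}, and with causal
state information in~\cite{CEG,Fujita,HS19,HS21}. A central theme of the
latter works is that the state can be converted into a {\em secret key}, as
channel output feedback is in~\cite{AC}. The same mechanism operates when
the state arrives with a delay~\cite{Czap,Yang}, and more broadly under
{\em generalized feedback}~\cite{BPS}.

These bounds have been matched by converses only under additional
assumptions, such as degradedness or erasure structure. For the general
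channel with causal state at the transmitter, it has been unclear whether a
better choice of auxiliary random variables would close the gap.

Our scheme has a parallel in the network control viewpoint of Koksal, Ercetin and
Sarikaya~\cite{KES}. There, leakage is charged against a long-run budget
rather than block by block. A transmission may combine an {\em open} part,
which the other nodes are allowed to decode, with a {\em private} part, and
both are drawn from queues that are served when the channel state permits.
We let the transmitter {\em
manufacture} an open part from states that it has queued. An open symbol
that the eavesdropper can already compute takes nothing from the budget.
The number of queue entries spent on one such symbol is an integer, and we
show that this integer is visible in the capacity.

First, we construct a family of channels with $8$ states, $36$ inputs and
at most $11$ outputs per receiver. For an infinite sequence of parameter
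values, we find the secrecy capacity exactly. Next, we prove a converse
that contains a floor function, and that separates these values from their
neighbors. Finally, we conclude that {\bf the secrecy capacity has no
finite-letter formula}. In fact, our scheme strictly outperforms every
valid finite-letter lower bound on some member of the family.

The question of whether single-letter formulas must exist was discussed by
K\"orner~\cite{Korner}. Negative answers are known for channels with
memory~\cite{Agarwal,BSP}. Positive answers can be obtained by allowing
auxiliary alphabets of unbounded size~\cite{Li,SS}, and the recent
work~\cite{HLL} shows that one particular expression, Marton's, is not
optimal for the broadcast channel. To our knowledge, no impossibility
result was known for a memoryless wiretap channel with causal state.

Several of our tools are borrowed. Encrypting each frame with a key from an
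earlier frame is due to~\cite{AC,CEG}. The converse reduces to a form of
non-interactive simulation~\cite{KA}, whose secure version is known to have
discrete feasibility sets~\cite{KMN}. We analyze it by conditionally
independent copying, as in~\cite{ZY} and in the inflation
technique~\cite{WSF}. The underlying rigidity is akin to that of
near-extremal sets for Young's inequality~\cite{Fournier}. The last step
uses Wilkie's theorem~\cite{Wilkie}, in the spirit of the question whether
entropy regions are semialgebraic~\cite{GMM}.

\section{Problem Model}
\label{sec:model}

A channel consists of finite alphabets, a state distribution $p(s)$ and a
memoryless law $p(y,z|x,s)$. The states $S_1,S_2,\ldots$ are iid. The
transmitter has a uniform message $W$ and private randomness $\Theta$. In
slot $i$, it sends a function $X_i$ of $(W,\Theta,S^i)$ in the {\em causal}
case, and of $(W,\Theta,S^{i-1})$ in the {\em delayed} case. The receiver
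estimates $W$ from $Y^n$, and the eavesdropper observes $Z^n$. A rate is
achievable if the error probability vanishes and
\begin{equation}
\label{eq:secrecy}
\lim_{n\to\infty}\tfrac1n I(W;Z^n)=0 .
\end{equation}
For {\em strong secrecy}, the factor $1/n$ is omitted. We write $C$ for the
secrecy capacity in any one of these four settings. We prove achievability
for delayed state and strong secrecy, and the converse for causal state and
\eqref{eq:secrecy}, so all results hold in all four. Logarithms are to base
$2$, and $h$ is the binary entropy function.

\begin{definition}
\label{def:formula}
Fix the alphabets. A {\em finite-letter expression} is a function of the
channel built from its probabilities, real constants and finitely many real
variables by finitely many operations of the following kinds: arithmetic,
logarithm, exponential, and supremum or infimum over a set described by
equalities and inequalities between such expressions.
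\end{definition}

The real variables may be the probabilities of auxiliary random variables
on fixed alphabets. Thus, the definition covers any max-min combination of
entropies under Markov and information constraints, over any fixed number
of channel uses. The cardinality bounds and the number of channel uses may
depend arbitrarily on the channel alphabets.

We now describe our channels. Let $0<\mu\le 1/4$ and $0<\gamma\le 1/2$, and
set $\alpha=\gamma^2$ and $\beta=\mu\gamma^2$. The state includes a {\em
mode} $M\in\{1,2,3\}$, with respective probabilities $1-\alpha-\beta$,
$\alpha$ and $\beta$. The mode is part of both outputs. The input has one
component for each mode, and only the component of the current mode has any
effect.

\noindent{\bf Mode 1:} The input is a bit. The receiver gets it without
error. The eavesdropper gets it with probability $\kappa$, specified below,
and gets an erasure otherwise.

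\noindent{\bf Mode 2:} The input $x\in\mathbb{Z}_3$ is written on a memory
cell that may be defective~\cite{KT}. The state of the cell is {\em clear}
with probability $1/8$, {\em flagged} with probability $1/8$, and {\em stuck
at} $s$ with probability $1/4$ for each $s\in\mathbb{Z}_3$. The receiver gets
$s$ if the cell is stuck at $s$, and $x$ otherwise. The eavesdropper gets
only the indicator $E$ of the cell being flagged.

\noindent{\bf Mode 3:} The input is a triple of bits $(A,B,V)$ with $B\le A$,
and the state contains a uniform bit $K$. The receiver gets $K$ and a symbol
$\tilde Y$, which is an erasure with probability $p_A$ and equals $V$
otherwise, where
\begin{equation}
\label{eq:p}
p_0=\frac{1-3\mu}{3(1-2\mu)},\qquad p_1=1-p_0 .
\end{equation}
The eavesdropper gets $B$. If $B=0$, it also gets $K$ with probability
$\gamma$.

The erasures in Modes 1 and 3 are decided by independent coins that are not
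part of the state. Note that $(1-\mu)p_0+\mu p_1=1/3$ and $p_1-p_0\ge1/3$.

In Mode 2, if $x$ does not depend on the current cell, the receiver gets
$x+N$. The pair $(N,E)$ is independent of $x$, with
\begin{equation}
\label{eq:NE}
p(0,1)=\tfrac18,\quad p(0,0)=\tfrac38,\quad p(1,0)=p(2,0)=\tfrac14 .
\end{equation}
Hence $H(N)=3/2$. Let $U$ be the indicator of $N=0$. Then
\begin{equation}
\label{eq:UE}
\Prob{U=1}=\tfrac12,\quad \Prob{E=1}=\tfrac18,\quad E\le U,
\end{equation}
and $I(N;E|U)=0$. We choose
\begin{equation}
\label{eq:kappa}
\kappa=\frac{\alpha H(N|E)+\beta(1-\gamma+\gamma\mu^3)}{1-\alpha-\beta}.
\end{equation}
Since $\kappa\le\frac{28}{11}\gamma^2$, this is a valid probability. Lastly,
let $c=\log3-h(p_0)$ and
\begin{equation}
\label{eq:C0}
C_0=(1-\alpha-\beta)+\alpha\left(\log 3-\tfrac32\right)+\beta c .
\end{equation}
This is the capacity in the absence of a secrecy constraint. We ask when
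$C(\mu,\gamma)=C_0(\mu,\gamma)$.

\section{Achievable Rates and Queued Encoding}
\label{sec:achievability}

In this section, we let $\mu=2^{-k}$ for an integer $k\ge2$. At rate $C_0$
there is no room for dummy randomization, so secrecy has to come from $N$
and $K$, which both legitimate nodes eventually learn. Choice
\eqref{eq:kappa} makes this resource exactly sufficient, provided that $B=1$
in a fraction $\mu^3$ of the Mode 3 slots and that $B$ itself leaks nothing
new.

Time is divided into periods, and the transmitter keeps one queue per mode.
In each slot, it offers the head of every queue. It then learns the state and
removes the entry that was served, so delayed state information is enough. A
{\em frame} passes through the following steps in three consecutive periods,
and the frames are pipelined.

\noindent{\bf (1) Collection:} Uncoded data is sent in Mode 2, and the
resulting pairs $(U_j,E_j)$ are stored.

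\noindent{\bf (2) Joint encoding:} For each Mode 3 slot, a new batch
$\mathcal{J}$ of $k$ stored pairs is used to set
\begin{equation}
\label{eq:and}
A=\prod_{j\in\mathcal{J}}U_j,\qquad B=\prod_{j\in\mathcal{J}}E_j ,
\end{equation}
and $V$ is a data bit. By \eqref{eq:UE}, $B\le A$, $\Prob{A=1}=\mu$ and
$\Prob{B=1}=\mu^3$.

\noindent{\bf (3) Reconciliation:} A bin index that lets the receiver recover
the data of the first two steps is sent in Mode 1, followed by more data.

The open symbol $B$ is a function of what the eavesdropper has already seen.
The symbol $A$ wastes no rate, because it tells the receiver about noise that
it must resolve in any case. The data of each frame is a message encrypted
with a hash of an earlier frame.

\begin{theorem}
\label{thm:ach}
If $\mu=2^{-k}$ with $k\ge2$, then $C(\mu,\gamma)=C_0(\mu,\gamma)$ for every
$\gamma\in(0,1/2]$.
\end{theorem}

Achievability is proved in Appendix~\ref{app:ach}. The matching upper bound
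is part of Lemma~\ref{lem:structure} below.

\section{Limits of Private Communication}
\label{sec:converse}

Section~\ref{sec:achievability} relied on an integer batch size. Here we show
that no code, however long, can interpolate between batch sizes.

\subsection{Structure of Capacity-Achieving Codes}

A code of rate $C_0$ must imitate \eqref{eq:and} in the following sense.

\begin{definition}
\label{def:sim}
Let $m\le l\le 2m/\mu$. Let $(\vc U,\vc E)$ consist of $l$ iid pairs
distributed as in \eqref{eq:UE}. Let $\vc A,\vc B\in\{0,1\}^m$ be random
vectors with $B_i\le A_i$ for all $i$. They form an {\em $\eta$-simulation}
if
\begin{equation}
\label{eq:markov}
I(\vc A;\vc E|\vc U)\le\eta m,\qquad I(\vc U,\vc A;\vc B|\vc E)\le\eta m,
\end{equation}
and if every finite random variable $\Omega$, coupled with $\vc A$ in any
way, satisfies
\begin{equation}
\label{eq:pin}
\sum_{i=1}^m\E{(\E{A_i|\Omega}-\mu)^2}\le5\left(I(\vc A;\Omega)+\eta m\right).
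\end{equation}
The {\em value} of the simulation is $\nu=\frac1m\sum_i\E{B_i}$.
\end{definition}

Condition \eqref{eq:markov} says that $\vc A$ is nearly generated from
$\vc U$, and $\vc B$ from $\vc E$. Condition \eqref{eq:pin} excludes time
sharing between different values of $\mu$.

\begin{lemma}
\label{lem:structure}
For all $\mu$ and $\gamma$, we have $C\le C_0$. If $C=C_0$, then there is a
$(5\gamma/\mu)$-simulation with $\nu\ge\mu^3-4\gamma/\mu$.
\end{lemma}

The proof is in Appendix~\ref{app:structure}.

\subsection{An Integrality Constraint}

Let $\{t\}=t-\lfloor t\rfloor$, and define the continuous function
\begin{align}
\Gamma(u)&=u^4\left(\lfloor 1/u\rfloor+\{1/u\}^2\right)\nonumber\\
&=u^3-u^4\{1/u\}\left(1-\{1/u\}\right).\label{eq:Gamma}
\end{align}

\begin{lemma}
\label{lem:cycle}
Let $\eta\le1/4$ and $\zeta=2\eta+\frac2\mu h(\sqrt\eta)$. For every
$\varepsilon\in(0,1/2)$ and integer $r\ge2$, every $\eta$-simulation
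satisfies
\begin{equation}
\label{eq:cycle}
\nu\le\Gamma(\mu+\varepsilon)+\frac8{\varepsilon^2}
\left(\frac1r+\sqrt{5\eta+20r^4\zeta}\right).
\end{equation}
\end{lemma}

The proof, given in Appendix~\ref{app:cycle}, bounds $\nu$ by the density of
$4$-cycles in nearly regular bipartite graphs. That density can equal $\mu^3$
only if an adjacency matrix has exactly $1/\mu$ nonzero singular values. It is
essential that \eqref{eq:cycle} does not depend on $m$, since
\eqref{eq:markov} allows an unbounded number of bits of dependence.

\begin{theorem}
\label{thm:conv}
If $1/\mu$ is not an integer, then $C(\mu,\gamma)<C_0(\mu,\gamma)$ for all
sufficiently small $\gamma$.
\end{theorem}

\subsection{Finite-Letter Expressions}

Combining Theorems~\ref{thm:ach} and~\ref{thm:conv}, the set of $\mu$ for
which secrecy is free at every scale $\gamma$ is infinite and discrete. This
leads to our main result.

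\begin{theorem}
\label{thm:main}
Consider channels with $8$ states, $36$ inputs, $11$ receiver outputs and $9$
eavesdropper outputs. No finite-letter expression $f$ equals $C$ on all such
channels. Furthermore:
\begin{enumerate}
\item If $f\le C$ on our family, then for every sufficiently large $k$ there
is a $\gamma$ with $f<C$ at $(2^{-k},\gamma)$.
\item If $f\ge C$ on our family, then $f>C$ at $(\mu,\gamma)$ for every
sufficiently small $\mu$ with $1/\mu\notin\mathbb{Z}$ and every $\gamma$ that
is sufficiently small given $\mu$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:conv} and~\ref{thm:main} are proved in
Appendix~\ref{app:main}. Part 1) applies to any lower bound for this model,
such as those in~\cite{HS21,BPS}, once the auxiliary alphabets are fixed. It
also applies to their extensions to any fixed number of letters. Delayed state
information is the special case of generalized feedback in which the feedback
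signal is $S_i$. Hence, the secrecy capacity with generalized feedback has no
finite-letter formula either.

\section{Numerical Results}

Table~\ref{tab:cap} evaluates the exact capacities of Theorem~\ref{thm:ach}
for $\gamma=1/2$. Table~\ref{tab:gap} evaluates \eqref{eq:Gamma}. Its entries
are the relative amounts by which the limiting bound on $\nu$ falls short of
the value $\mu^3$ needed to reach $C_0$. The shortfall decreases with $\mu$,
but it reappears between every two consecutive integers.

\begin{table}[h]
\caption{Secrecy capacity in bits per channel use, $\gamma=1/2$}
\label{tab:cap}
\centering
\begin{tabular}{ccccc}
\hline
Batch size $k$ & $\mu$ & $p_0$ & $\kappa$ & $C=C_0$\\ \hline
2 & $1/4$ & $1/6$ & 0.541 & 0.767\\
3 & $1/8$ & $5/18$ & 0.496 & 0.763\\
4 & $1/16$ & $13/42$ & 0.474 & 0.766\\ \hline
\end{tabular}
\end{table}

\begin{table}[h]
\caption{Relative shortfall $1-\Gamma(\mu)/\mu^3$}
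\label{tab:gap}
\centering
\begin{tabular}{ccccccc}
\hline
$1/\mu$ & 4 & 4.5 & 8 & 8.5 & 16 & 16.5\\ \hline
Shortfall & 0 & 0.056 & 0 & 0.029 & 0 & 0.015\\ \hline
\end{tabular}
\end{table}

\section{Conclusions}

We studied the wiretap channel with causal or delayed state information at
the transmitter, and showed that its secrecy capacity has no finite-letter
formula. The cause is that a transmitter can queue past states and spend them
in batches, and that the batch size needed is unbounded on fixed alphabets.

The result does not say that the capacity is uncomputable, and it does not
exclude formulas whose auxiliary alphabets are unbounded. Our construction
uses causality, and it uses a part of the state that the transmitter and the
eavesdropper see but the receiver does not. It therefore leaves open the
noncausal problem~\cite{GCP}, the special case in which the receiver sees the
entire state~\cite{CEG}, and the case of pure output feedback~\cite{AC}.

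\appendices

\section{Proof of Theorem~\ref{thm:ach}}
\label{app:ach}

Fix a small $\delta>0$, and let each period have $n$ slots. A frame uses
$n_j=\lfloor(1-\delta)n\Prob{M=j}\rfloor$ slots of Mode $j$. Its bin index has
\[ \rho=\left\lceil\tfrac32n_2+(1-c)n_3+\delta n\right\rceil \]
bits. For large $n$, we have $kn_3\le n_2$, since $k\beta\le\alpha/2$. We also
have $\rho+5\delta n<n_1$, since $\alpha\le1/4$ and $\beta\le1/16$. The data
$D$ of a frame belongs to the group
$\mathcal{D}=\mathbb{Z}_3^{n_2}\times\mathbb{Z}_2^{n_3+n_1-\rho}$, and
\[ \log|\mathcal{D}|=(1-\delta)nC_0-\delta n+O(1). \]
We first analyze one frame with uniform $D$. Boldface letters collect the
symbols of one mode, and $L=(D,\vc N,\vc K)$.

{\em Reliability.} Let $\vc x$ be the ternary data. The output $\vc x+\vc N$
is uniform and independent of $(\vc N,\vc V,\tilde{\vc Y})$. By \eqref{eq:p}
and \eqref{eq:and}, the symbols of $\tilde{\vc Y}$ are iid and uniform on
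three values. Each has entropy $h(p_0)$ given its input. Hence,
\begin{align*}
H(\vc x,\vc V|\vc x+\vc N,\tilde{\vc Y})&=H(\vc N,\vc V|\tilde{\vc Y})\\
&=\tfrac32n_2+n_3-cn_3 .
\end{align*}
The batches, each with its Mode 3 slot, are iid, and so are the unused Mode 2
slots. By the Slepian--Wolf theorem~\cite{SW}, there is a $\rho$-bit function
of $(\vc x,\vc V)$ from which the receiver recovers $(\vc x,\vc V)$ with
vanishing error probability. It then knows $L$.

{\em Key extraction.} Since $\vc B$ is a function of $\vc E$, the
eavesdropper's view of the frame is $\bar Z=(\vc E,\Pi,O)$. Here $\Pi$ is the
set of Mode 1 and Mode 3 slots in which it gets the input bit or $K$,
respectively, and $O$ lists these bits. Given $\vc E$, the set $\Pi$ is
independent of $L$. Therefore,
\begin{equation}
\label{eq:post}
p(L|\bar Z)\le p(L|\vc E)/p(O|\vc E,\Pi).
\end{equation}
Each of the following holds except with probability exponentially small in
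$n$:
\begin{align}
-\log p(L|\vc E)&\ge\log|\mathcal{D}|+n_3+n_2H(N|E)-\delta n,\label{eq:a1}\\
|\Pi|&\le n_3+n_2H(N|E)+\delta n,\label{eq:a2}\\
-\log p(O|\vc E,\Pi)&\le|\Pi|+\delta n.\label{eq:a3}
\end{align}
Here, \eqref{eq:a1} follows from Hoeffding's inequality, as $D$, $\vc K$ and
$(\vc N,\vc E)$ are independent. So does \eqref{eq:a2}, because
$\E{|\Pi|}=\kappa n_1+\gamma(1-\mu^3)n_3$, which equals
$n_3+n_2H(N|E)+O(1)$ by \eqref{eq:kappa}. Finally, \eqref{eq:a3} holds because
$O$ takes at most $2^{|\Pi|}$ values given $\Pi$.

Obtain $\mathcal{D}'$ from $\mathcal{D}$ by deleting $\lceil4\delta n\rceil$
binary coordinates. By \eqref{eq:post}--\eqref{eq:a3},
$|\mathcal{D}'|p(L|\bar Z)\le2^{-\delta n}$ except with exponentially small
probability. As in~\cite{BBCM}, let $\phi$ be a uniformly random map into
$\mathcal{D}'$. Given $(L,\bar Z)$, the mean over $\phi$ of
$p(\phi(L)|\bar Z)$ is at most $p(L|\bar Z)+1/|\mathcal{D}'|$. By Jensen's
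inequality,
\[ \log|\mathcal{D}'|-H(\phi(L)|\bar Z,\phi)
\le\E{\log\left(1+|\mathcal{D}'|p(L|\bar Z)\right)}. \]
The right side vanishes, since $\log|\mathcal{D}'|=O(n)$. Fix maps $\phi$ with
$H(\phi(L)|\bar Z)=\log|\mathcal{D}'|-o(1)$.

{\em Chaining.} Send $F$ frames, with frame $t$ occupying periods $t$, $t+1$
and $t+2$. The first two frames carry random data. For $t\ge3$, the data $D_t$
consists of $W_t+\phi(L_{t-2})$ and fresh uniform bits, where
$W_t\in\mathcal{D}'$ is a uniform message. The transmitter knows $L_{t-2}$ by
the end of period $t-1$, as required. The receiver recovers every $L_t$, and
hence every $W_t$.

Each $D_t$ is uniform and independent of the earlier frames, so the pairs
$(L_t,\bar Z_t)$ are iid. For $t'>t$, the message $W_{t'}$ is a function of
frames $t'$ and $t'-2$, and neither of these is frame $t-2$. Conditioning on
all frames other than frame $t-2$ gives
\[ H(W_t|W_{t+1},\ldots,W_F,\bar Z_1,\ldots,\bar Z_F)
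\ge H(\phi(L_{t-2})|\bar Z_{t-2}). \]
Summing over $t$, the total leakage is at most $F\cdot o(1)$.

With vanishing probability, a period contains too few slots of some mode. The
transmitter then simulates the missing channel uses privately, which only
removes part of the eavesdropper's view. In surplus slots it sends a fixed
symbol. The mode sequence and the outputs in these slots are independent of
the frames. Thus, the rate $\frac{F-2}{(F+2)n}\log|\mathcal{D}'|$ is achieved
with strong secrecy. Letting $n\to\infty$, then $F\to\infty$ and $\delta\to0$,
this rate tends to $C_0$. \done

\section{Proof of Lemma~\ref{lem:structure}}
\label{app:structure}

Consider causal codes with vanishing error probability that satisfy
\eqref{eq:secrecy}. The modes are independent of $W$ and appear in both
outputs. By Fano's inequality,
\[ H(W|Y^n,M^n)+I(W;Z^n|M^n)=o(n). \]
We may therefore fix a mode sequence with $n_j=n\Prob{M=j}+o(n)$ slots of
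Mode $j$, conditioned on which
\begin{equation}
\label{eq:fano}
H(W|Y^n)+I(W;Z^n)=o(n).
\end{equation}
Everything below is conditioned on this sequence.

{\em Step 1: The rate.} In a Mode 2 slot, let $T_i=(T_i^0,T_i^1)$ be the
symbols that the transmitter would write on a clear and on a flagged cell.
This pair is a function of $(W,\Theta,S^{i-1})$. Given $(W,Y^{i-1})$, the
output equals $y$ with probability
\[ \tfrac14+\tfrac18\Prob{T_i^0=y|W,Y^{i-1}}
+\tfrac18\Prob{T_i^1=y|W,Y^{i-1}}. \]
By strict concavity, the entropy of this distribution is at least $3/2$.
Equality holds only if $T_i$ is conditionally deterministic with
$T_i^0=T_i^1$.

In a Mode 3 slot, $K_i$ is uniform and independent of $(W,Y^{i-1})$. The four
values of $(A_i,V_i)$ give four distinct distributions of $\tilde Y_i$, each
with entropy $h(p_0)$. So the entropy of $\tilde Y_i$ given $(W,Y^{i-1},K_i)$
is at least $h(p_0)$, with equality only if $(A_i,V_i)$ is conditionally
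deterministic.

Let $\xi_i\ge0$ be the excess of $H(Y_i|W,Y^{i-1})$ over $0$, $3/2$ and
$1+h(p_0)$ in Modes 1, 2 and 3, respectively. Let
\[ \xi_0=n_1+n_2\log3+n_3(1+\log3)-H(Y^n)\ge0 . \]
Then
\[ I(W;Y^n)=nC_0-\sum_{i=0}^n\xi_i+o(n), \]
which with \eqref{eq:fano} proves $C\le C_0$. From now on, assume that the
rates tend to $C_0$. Then
\begin{equation}
\label{eq:xi}
\sum_{i=0}^n\xi_i=o(n).
\end{equation}

{\em Step 2: The inputs are nearly determined.} In Mode 2, put $N_i=s-T_i^0$
if the cell is stuck at $s$, and $N_i=0$ otherwise. Given
$(W,\Theta,S^{i-1})$, the pair $(N_i,E_i)$ has distribution \eqref{eq:NE}.
Hence $W$, the pairs $(N_i,E_i)$ and the bits $K_i$ are mutually independent.
Let $L=(W,\vc N,\vc K)$, and let $U_i$ indicate $N_i=0$.

Let $Q_i$ be the input bit in Mode 1, $(T_i,Y_i)$ in Mode 2, and $(A_i,V_i)$
in Mode 3. Let $G_i$ be constant in Mode 1, $N_i$ in Mode 2, and $K_i$ in Mode
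3. We have
\begin{align}
H(Q^n|L)&\le\sum_iH(Q_i|W,G^i,Q^{i-1})\nonumber\\
&=\sum_iH(Q_i|W,G^i,Q^{i-1},Y^{i-1})\label{eq:b1}\\
&\le\sum_iH(Q_i|W,Y^{i-1},G_i).\label{eq:b2}
\end{align}
Here, \eqref{eq:b1} holds because $Y^{i-1}$ is a function of
$(Q^{i-1},G^{i-1})$ and of erasure coins that are independent of
$(W,G^n,Q^n)$.

A Mode 1 term in \eqref{eq:b2} equals $\xi_i$. A Mode 2 term is at most
\[ H(T_i|W,Y^{i-1})+\Prob{T_i^0\ne T_i^1}, \]
since $(T_i,N_i)$ determines $Y_i$ if $T_i^0=T_i^1$, and leaves at most two
possibilities otherwise. This bound and the Mode 3 term are averages of
continuous functions of the conditional distribution of $T_i$ and of
$(A_i,V_i)$, respectively. By Step 1, these functions vanish wherever the
excess entropy does. By compactness of the probability simplex, for each
$\varepsilon>0$ there is a constant $c_\varepsilon$ such that every term in
\eqref{eq:b2} is at most $\varepsilon+c_\varepsilon\xi_i$. With \eqref{eq:xi},
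this gives
\begin{equation}
\label{eq:det}
H(Q^n|L)=o(n).
\end{equation}

{\em Step 3: The leakage budget.} By \eqref{eq:fano},
\begin{equation}
\label{eq:budget}
I(L;Z^n)\le I(W;Z^n)+H(\vc N,\vc K)=\tfrac32n_2+n_3+o(n).
\end{equation}
Write $Z^n=(\vc E,\vc B,Z',Z'')$, where $Z'$ contains the observations of
$\vc K$, and $Z''$ those of the Mode 1 bits $\vc X$. Let
$\sigma=I(L;\vc B|\vc E)$ and $\nu=\frac1{n_3}\sum_i\E{B_i}$.

We use the following consequence of the chain rule. Suppose $\Pi$ contains each
index independently with probability $q$, and is independent of
$(\vc F,\Omega)$. Then
\begin{equation}
\label{eq:subset}
H(\vc F_\Pi|\Pi,\Omega)\ge q\sum_iH(F_i|F^{i-1},\Omega)=qH(\vc F|\Omega).
\end{equation}
The chain rule splits $I(L;Z^n)$ into $\sigma$ and three other terms, which
satisfy
\begin{align}
I(L;\vc E)&=n_2I(N;E),\label{eq:c1}\\
I(L;Z'|\vc E,\vc B)&\ge\gamma\left(n_3(1-\nu)-\sigma\right),\label{eq:c2}\\
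I(L;Z''|\vc E,\vc B,Z')&\ge\kappa(n_1-n_2-2n_3)-o(n).\label{eq:c3}
\end{align}
Here, \eqref{eq:c1} follows from the independence in Step 2. For
\eqref{eq:c2}, note that $H(\vc K|\vc E,\vc B)\ge n_3-\sigma$. So the bits
$K_i$ with $B_i=0$ have conditional entropy at least $n_3(1-\nu)-\sigma$, and
we apply \eqref{eq:subset} to them for each value of $(\vc E,\vc B)$. For
\eqref{eq:c3}, we replace $L$ by $\vc X$ at a cost of $o(n)$, using
\eqref{eq:det}, and apply \eqref{eq:subset}. We then use
$H(\vc X)\ge n_1-\xi_0$ and $H(\vc E,\vc B,Z')\le n_2+2n_3$. The last bound
holds because the eavesdropper has two outputs in Mode 2 and four in Mode 3.

Comparing with \eqref{eq:budget} and substituting \eqref{eq:kappa},
\[ (1-\gamma)\sigma+\gamma n_3(\mu^3-\nu)\le\kappa(n_2+2n_3)+o(n). \]
For large $n$, the right side is at most $4\gamma^2n_3/\mu$, since
$\kappa\le\frac{28}{11}\gamma^2$ and $n_2/n_3\to1/\mu$. Using $\gamma\le1/2$
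and $\mu\le1/4$, we obtain
\begin{equation}
\label{eq:nusigma}
\nu\ge\mu^3-\frac{4\gamma}\mu,\qquad \sigma\le\frac{9\gamma}{2\mu}\,n_3 .
\end{equation}

{\em Step 4: The simulation.} Take $m=n_3$, $l=n_2$ and $\eta=5\gamma/\mu$.
Since $I(L;\vc E|\vc U)=0$ and $\vc U$ is a function of $L$, \eqref{eq:det}
gives
\[ I(\vc A;\vc E|\vc U)=o(n),\qquad
I(\vc U,\vc A;\vc B|\vc E)\le\sigma+o(n). \]
By \eqref{eq:nusigma}, condition \eqref{eq:markov} holds for large $n$.

Let $\vc e$ be the erasure pattern of $\tilde{\vc Y}$. It is the output of a
memoryless channel with input $\vc A$. By data processing, its divergence from
the iid Bernoulli$(1/3)$ distribution is at most
$n_3\log3-H(\tilde{\vc Y})\le\xi_0$. Given any $\Omega$, generate $\vc e$ from
$\vc A$ with fresh coins. Divergence from a product distribution is
superadditive, so
\[ \sum_i\E{D\left(P_{e_i|\Omega}\,\|\,\mathrm{Bernoulli}(\tfrac13)\right)}
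\le I(\vc A;\Omega)+\xi_0 . \]
Also, $\E{e_i|\Omega}-\frac13=(p_1-p_0)(\E{A_i|\Omega}-\mu)$, with
$p_1-p_0\ge1/3$. By Pinsker's inequality, the $i$th term is at least
$\frac29\E{(\E{A_i|\Omega}-\mu)^2}$. This proves \eqref{eq:pin} for large $n$.
\done

\section{Proof of Lemma~\ref{lem:cycle}}
\label{app:cycle}

{\em Step 1: An exact Markov chain.} We use Marton's inequality~\cite{Marton}:
any distribution $P$ on $\{0,1\}^l$ can be coupled with any product
distribution $P'$ so that the mean Hamming distance is at most
$\sqrt{lD(P\|P')/2}$. For each $(\vc e,\vc b)$, apply it to
$p(\vc u|\vc e,\vc b)$ and the product distribution $p(\vc u|\vc e)$. The mean
divergence is $I(\vc U;\vc B|\vc E)\le\eta m$.

We obtain a vector $\hat{\vc U}$, generated from $(\vc U,\vc E,\vc B)$ with
independent randomness, whose distribution given $(\vc E,\vc B)$ is
$p(\vc u|\vc e)$. On average, it differs from $\vc U$ in at most $l\sqrt\eta$
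positions. Hence,
\begin{align}
I(\vc A;\vc E,\vc B|\hat{\vc U})
&\le H(\vc U|\hat{\vc U})+I(\vc A;\vc E,\vc B,\hat{\vc U}|\vc U)\nonumber\\
&=H(\vc U|\hat{\vc U})+I(\vc A;\vc E,\vc B|\vc U)\nonumber\\
&\le lh(\sqrt\eta)+2\eta m\le\zeta m ,\label{eq:d1}
\end{align}
where the last line uses Fano's inequality in each coordinate and
\eqref{eq:markov}.

{\em Step 2: One $4$-cycle.} Let $\vc R_0,\vc R_1,\vc C_0,\vc C_1$ be
independent and uniform on $\{0,1\}^l$. For $a,b\in\{0,1\}$, let
$\vc U^{ab}=\vc R_a\oplus\vc C_b$. Let $\vc E$ now be the coordinatewise
product of these four vectors. Any three of them are independent, and the
fourth is their sum modulo $2$. So a coordinate of $\vc E$ equals $1$ with
probability $1/8$, and each $(\vc U^{ab},\vc E)$ is distributed as
$(\hat{\vc U},\vc E)$.

Draw $\vc B$ from $p(\vc b|\vc e)$. Then draw four vectors $\vc A^{ab}$
independently, each from the distribution of $\vc A$ given
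$(\hat{\vc U},\vc E,\vc B)$ evaluated at $(\vc U^{ab},\vc E,\vc B)$. By Step 1,
each $(\vc U^{ab},\vc E,\vc B,\vc A^{ab})$ is distributed as
$(\hat{\vc U},\vc E,\vc B,\vc A)$. In particular, $B_i\le A_i^{ab}$, so
\begin{equation}
\label{eq:d2}
\frac1m\sum_i\E{A_i^{00}A_i^{01}A_i^{10}A_i^{11}}\ge\nu .
\end{equation}

View $\vc R_a$ and $\vc C_b$ as labels on the vertices of a $4$-cycle, and
$\vc A^{ab}$ as labels on its edges. Let $P$ be the joint distribution of these
eight labels. For any bipartite graph, define a {\em reference distribution} as
follows. The vertex labels are independent and uniform. Given them, the edge
labels are independent, and each is distributed as $\vc A$ given that
$\hat{\vc U}$ equals the sum of its two endpoint labels. For the reference
distribution $P'$ of the $4$-cycle,
\[ D(P\|P')\le4I(\vc A;\vc E,\vc B|\hat{\vc U})\le4\zeta m . \]
Indeed, the first inequality becomes an equality if $\vc B$, drawn from
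$p(\vc b|\vc e)$, is included in both distributions. The second is
\eqref{eq:d1}.

{\em Step 3: Copying.} Choose a vertex. Let $\Lambda$ consist of its label and
the labels of its edges, and let $\Lambda^c$ be all other labels. Replace
$\Lambda$ by $r$ copies that are conditionally iid given $\Lambda^c$, under
both $P$ and $P'$. This turns $P'$ into the reference distribution of the
enlarged graph. By the chain rule, the part of the divergence due to
$\Lambda^c$ is unchanged, and the part due to $\Lambda$ given $\Lambda^c$ is
multiplied by $r$. So the divergence grows by a factor of at most $r$.

Do this in turn for each of the four original vertices. The result has edge
labels $\vc A^{ab}(s,t)$, $1\le s,t\le r$, and divergence at most
$4r^4\zeta m$ from its reference distribution. Any choice of one copy of each
vertex spans a $4$-cycle with distribution $P$.

Under the reference distribution, $\vc A^{ab}(s,t)$ and $\vc A^{ab}(s,t')$ are
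independent for $t\ne t'$, because their endpoint sums are independent. Mutual
information is at most the divergence from any product distribution. Hence,
\begin{equation}
\label{eq:d3}
I\left(\vc A^{ab}(s,t);\vc A^{ab}(s,t')\right)\le4r^4\zeta m .
\end{equation}
The same holds for two edges with a common $t$.

{\em Step 4: Near regularity.} Choose $i$ uniformly from $\{1,\ldots,m\}$, and
consider the four random $r\times r$ binary matrices $[A_i^{ab}(s,t)]$. Each
edge label is distributed as $\vc A$. Applying \eqref{eq:pin} with
$\Omega=\vc A^{ab}(s,t')$, together with \eqref{eq:d3} and the Cauchy--Schwarz
inequality, gives
\[ \E{(A_i^{ab}(s,t)-\mu)(A_i^{ab}(s,t')-\mu)}\le\sqrt{5\eta+20r^4\zeta}. \]
Thus, the average of any row or column has mean square deviation from $\mu$ at
most
\[ \omega=\frac1r+\sqrt{5\eta+20r^4\zeta}. \]
It exceeds $u=\mu+\varepsilon$ with probability at most $\omega/\varepsilon^2$.

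Replace all such rows and columns by zeros, divide by $r$, and call the
resulting matrices $\Phi_{ab}$. The quantity
\[ \tau=\mathrm{tr}\left(\Phi_{00}\Phi_{10}^{\mathsf T}
\Phi_{11}\Phi_{01}^{\mathsf T}\right) \]
is the fraction of the $r^4$ cycles in which all four entries are still
nonzero. A cycle involves four rows and four columns. By \eqref{eq:d2} and the
union bound,
\begin{equation}
\label{eq:d4}
\E{\tau}\ge\nu-8\omega/\varepsilon^2 .
\end{equation}

{\em Step 5: Singular values.} Each $\Phi_{ab}$ is nonnegative, with row and
column sums at most $u$. So its singular values $s_j$ are at most $u$. Its
entries are $0$ or $1/r$, with at most $ur^2$ of them nonzero, so
$\sum_js_j^2\le u$. The numbers $\lambda_j=s_j^2/u^2$ therefore lie in $[0,1]$
and sum to at most $1/u$. By convexity, $\sum_j\lambda_j^2$ is maximized when
at most one of them is fractional. Hence,
\[ \sum_js_j^4\le u^4\left(\lfloor1/u\rfloor+\{1/u\}^2\right)=\Gamma(u). \]
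H\"older's inequality for the Schatten $4$-norm now gives $\tau\le\Gamma(u)$
for every realization. Combining this with \eqref{eq:d4} proves
\eqref{eq:cycle}. \done

\section{Proofs of Theorems~\ref{thm:conv} and~\ref{thm:main}}
\label{app:main}

{\em Theorem~\ref{thm:conv}.} Fix $\mu$, and suppose that $C=C_0$ along a
sequence $\gamma\to0$. Apply Lemma~\ref{lem:cycle} to the simulations of
Lemma~\ref{lem:structure}, keeping $r$ and $\varepsilon$ fixed. Since $\eta$
and $\zeta$ tend to zero,
\[ \mu^3\le\Gamma(\mu+\varepsilon)+\frac8{\varepsilon^2r}. \]
Letting $r\to\infty$ and then $\varepsilon\to0$ gives $\mu^3\le\Gamma(\mu)$. By
\eqref{eq:Gamma}, $1/\mu$ is an integer. \done

{\em Theorem~\ref{thm:main}.} Our channels have $1+5+2=8$ states,
$2\cdot3\cdot6=36$ inputs, $2+3+6=11$ receiver outputs and $3+2+4=9$
eavesdropper outputs.

We use Wilkie's theorem~\cite{Wilkie}: every subset of $\mathbb{R}$ that is
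first-order definable, with real parameters, in $(\mathbb{R},+,\cdot,<,\exp)$
is a finite union of points and intervals. Each operation in
Definition~\ref{def:formula} preserves definability. The channel probabilities
and $C_0$ are definable functions of $(\mu,\gamma)$. Hence, for any
finite-letter expression $f$, the set
\[ \mathcal{G}_f=\left\{\mu\in(0,\tfrac14]:\ f\ge C_0\text{ at }(\mu,\gamma)
\ \ \forall\gamma\in(0,\tfrac12]\right\} \]
is a finite union of points and intervals.

Suppose $f\le C$. By Theorem~\ref{thm:conv}, $\mathcal{G}_f$ contains only
reciprocals of integers. It therefore contains no interval, and is finite. For
every large $k$, some $\gamma$ then gives $f<C_0$ at $(2^{-k},\gamma)$, where
$C=C_0$ by Theorem~\ref{thm:ach}. This proves part 1). In particular, $f=C$ is
impossible.

Suppose $f\ge C$. By Theorem~\ref{thm:ach}, $\mathcal{G}_f$ contains $2^{-k}$
for all $k\ge2$. It therefore contains an interval $(0,\mu_0)$. For $\mu$ in
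this interval with $1/\mu\notin\mathbb{Z}$, Theorem~\ref{thm:conv} gives
$f\ge C_0>C$ for all small $\gamma$. This proves part 2). \done

\end{document}
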